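# Crystallization of point vortices and the sharp Talbot scaling law in a microchip laser resonator.

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Optical vortices with point-like cores can persist in a plane nonlinear Fox–Li resonator only as a finite union of lattices obeying a Talbot condition. No periodicity is assumed. In a stationary field with round cores and no other dark points, the vortex density is at least $2/\lambda z$, with equality only for two interpenetrating square lattices. Such lattices are given in closed form at every pump level above threshold, and the checkerboard lattice is obtained as a limit of smooth solutions.

___________________________________________________________________

Wide-aperture lasers can emit ordered arrays of optical vortices. Square arrays were found in modelling /2/ and observed in solid-state microchip lasers /3/. Okulov /1/, following /4/, attributed this order to Talbot self-imaging and described the arrays as periodic fixed points of a nonlinear Fox–Li map. In that picture the spacing $p$ obeys $z=2p^2/\lambda$, and the number $N_V$ of vortices in a row is tied to the Fresnel number by $N_V^2=N_{FR}$. Later papers added analytical representations and simulations /5/. In these works the lattice is either postulated or seen numerically.

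Linear diffraction theory gives the self-imaging distances of a prescribed lattice /6/. It also shows that a sharp-edged periodic grating regains its edges at rational fractions of the Talbot distance /7/. It does not explain why a lattice should form, since self-imaging fields need not be periodic /8/.

Here the lattice order and the Talbot condition are both derived from the resonator equation, for vortices whose cores have shrunk to points. The law $N_V^2=N_{FR}$ then appears as the equality case of a sharp inequality. To my knowledge these results are new. The main step shows that the cores satisfy a Poisson summation formula of their own, to which the known theory of Fourier quasicrystals /9,10/ applies.

Let $z$ be the path between two passes through the gain slice, and measure transverse lengths in units of $\sqrt{\lambda z}$. The map of /1/ reads

$$E_{n+1}=e^{i\theta}\,Uf(E_n),\qquad f(E)=g(|E|^2)E, \qquad (1)$$

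$$UF(r)=-i\iint e^{i\pi|r-r'|^2}F(r')\,d^2r'=-i\,Q(r)\,\widehat{QF}(r),\qquad Q(r)=e^{i\pi|r|^2}. \qquad (2)$$

The constant phase $\theta$ is set by the lasing frequency, and the hat denotes the Fourier transform with kernel $e^{-2\pi iq\cdot r}$. The operator $U$ acts on tempered distributions and multiplies $e^{2\pi iq\cdot r}$ by $e^{-i\pi|q|^2}$.

The net gain $g$ is smooth and positive, with $g'<0$ and $\frac{d}{ds}[s\,g(s^2)]>0$. The laser is above threshold, and the intensity unit is chosen so that $g(1)=1$. For example, the usual saturable amplifier $I_{out}e^{I_{out}/I_s}=G_0Ie^{I/I_s}$, followed by a lossy mirror, meets these conditions at every pump above threshold.

Let $\Lambda$ be a nonempty set whose points are more than $2r_0>0$ apart, and put $d(r)=\min(1,\operatorname{dist}(r,\Lambda))$. We call $E$ a *point-vortex field* with vortex set $\Lambda$ if

$$E(r)=\sum_{a\in\Lambda}\chi(r-a)\,h_a(\arg(r-a))+R(r),\qquad |\nabla^jR|\le C\,d^{\,\beta-j},\quad j=0,\dots,3. \qquad (3)$$

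Here $0<\beta<1$, and $\chi$ is a smooth cutoff, equal to 1 near the origin and supported in $|r|<r_0$. The angular profiles $h_a$ and each of their derivatives are bounded uniformly in $a$, and $\inf_{a,\varphi}|h_a(\varphi)|>0$. Each $h_a$ has a winding number $s_a\ne0$, the charge. A core is *round* if $h_a=c_ae^{is_a\varphi}$.

No order is imposed on the positions, charges or profiles. If $E$ has the form (3), so does $f(E)$, with profiles $f(h_a)$. This follows from $f(h+R)-f(h)=\int_0^1Df(h+\tau R)R\,d\tau$.

By a *comb* we mean a sum of delta functions with bounded masses and uniformly separated support. The first result says that the cores propagate independently of the rest of the field.

**Lemma.** *Let $F$ and $E=e^{i\theta}UF$ be point-vortex fields with vortex sets $\Lambda$ and $\Lambda'$. Let $b_{a\ell}$ and $c_{a\ell}$ be the coefficients of $e^{i\ell\varphi}$ in their respective profiles. Then for every $\ell\neq0$*

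$$\sum_{a\in\Lambda'}c_{a\ell}\,\delta_a=e^{i\theta}\,U\sum_{a\in\Lambda}b_{a\ell}\,\delta_a . \qquad (4)$$

*Proof.* We probe both fields with strongly tilted beams. Fix an angle $\alpha$ and let $k=|k|(\cos\alpha,\sin\alpha)$. For a Schwartz function $\psi$, put $\psi_{k,\xi}(r)=e^{-2\pi ik\cdot r}\psi(r-\xi)$.

Away from the origin, the Fourier transform of $e^{i\ell\varphi}$ is $\gamma_\ell e^{i\ell\alpha}|k|^{-2}$, where $\gamma_\ell=(-i)^{|\ell|}|\ell|/2\pi$. Define

$$b_a(\alpha)=\sum_\ell\gamma_\ell b_{a\ell}e^{i\ell\alpha},\qquad \mu=\sum_{a\in\Lambda} b_a(\alpha)\delta_a,$$

and define $c_a(\alpha)$ and $\nu$ in the same way from $E$. We claim that, as $|k|\to\infty$,

$$|k|^2\langle F,\psi_{k,\xi}\rangle=\langle\mu,\psi_{k,\xi}\rangle+O(|k|^{-\beta})\quad\text{uniformly in }\xi, \qquad (5)$$

where the brackets denote the bilinear pairing.

To see this, subtract from $F(r)\psi(r-\xi)$ the core terms of $F$, each multiplied by $\psi(a-\xi)$. These terms give the main part of (5). The cutoff changes their transforms only by $O(|k|^{-3})$, because $1-\chi$ times a profile has integrable third derivatives.

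The difference has $j$-th derivatives bounded by $Cd^{\,\beta-j}(1+|r-\xi|)^{-3}$. Split it smoothly at distance $1/|k|$ from $\Lambda$. The inner part has $L^1$ norm $O(|k|^{-2-\beta})$. The third derivatives of the outer part have $L^1$ norm $O(|k|^{1-\beta})$. Both parts therefore have transforms $O(|k|^{-2-\beta})$ at $k$, which proves (5).

The operator $U$ is symmetric for this pairing, and $U\psi_{k,\xi}=e^{-i\pi|k|^2}(U\psi)_{k,\xi-k}$. Applying (5) to both sides of $\langle E,\psi_{k,\xi}\rangle=e^{i\theta}\langle F,U\psi_{k,\xi}\rangle$ gives

$$\langle\nu-e^{i\theta}U\mu,\ \psi_{k,\xi}\rangle=O(|k|^{-\beta})\quad\text{uniformly in }\xi. \qquad (6)$$

For any countable set of points $a$, Dirichlet's approximation theorem and a diagonal argument give a sequence $k\to\infty$ on our ray along which every $e^{-2\pi ik\cdot a}$ tends to 1. We use this twice.

First choose the sequence for $\Lambda$, and take $\xi=k$. Then

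$$e^{i\pi|k|^2}\langle U\mu,\psi_{k,k}\rangle=\sum_{a\in\Lambda} b_a(\alpha)e^{-2\pi ik\cdot a}(U\psi)(a)\ \to\ \langle U\mu,\psi\rangle .$$

By (6), $e^{i\theta}U\mu$ is the limit of the combs $\sum_{a\in\Lambda'}c_a(\alpha)e^{i\pi|k|^2-2\pi ik\cdot a}\delta_{a-k}$. They share a bound on the masses and a lower bound on the separation, so $U\mu$ is a comb.

Next choose the sequence for the union of the supports of $\nu$ and $U\mu$, and take $\xi=0$. The left side of (6) now tends to $\langle\nu-e^{i\theta}U\mu,\psi\rangle$. Hence $\nu=e^{i\theta}U\mu$ for every $\alpha$. Taking the $\ell$-th Fourier coefficient in $\alpha$ and dividing by $\gamma_\ell$ gives (4). ∎

By (2), equation (4) says that a chirped comb has a comb as its Fourier transform. We use the following theorem of Favorov (/10/, Theorem 5 of the arXiv version), which extends results of Meyer and Córdoba /9/.

*Let $m=\sum_{a\in\Lambda}m_a\delta_a$ be a comb in the plane with $\inf|m_a|>0$. Suppose that $\hat m$ is a purely atomic measure whose variation in the disc of radius $T$ is $O(T^2)$. Then $\Lambda$ is a finite disjoint union of translated two-dimensional lattices.*

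As in /10/, let $W$ be the algebra of series $\sum w_je^{2\pi iq_j\cdot r}$ with $\sum|w_j|<\infty$. If $m$ and $\hat m$ are both combs, two elementary facts hold.

(a) The masses are values of a function in $W$. Indeed, $m_a=(\psi*m)(a)$ for a narrow smooth bump with $\psi(0)=1$, and $\hat\psi\hat m$ has finite variation.

(b) For $w\in W$, the transform of $wm$ is $\sum w_j\hat m(\cdot-q_j)$. It is purely atomic, with variation $O(T^2)$.

**Theorem 1 (crystallization).** *Let three consecutive iterates $E_0,E_1,E_2$ of (1) be point-vortex fields. Then the vortex set of $E_1$ is a finite disjoint union of translated two-dimensional lattices $a_j+\Gamma_j$. In physical units each lattice obeys the Talbot condition*

$$\frac{e\cdot e'}{\lambda z}\ \text{ is rational for all } e,e'\in\Gamma_j . \qquad (7)$$

*In particular, this holds for every stationary point-vortex field.*

*Proof.* Let $\Lambda$ and $h_a$ belong to $E_1$. Let $c_{a\ell}$ and $b_{a\ell}$ be the Fourier coefficients of $h_a$ and $f(h_a)$. Apply the Lemma and (2) to each of the two trips. For $\ell\ne0$, both

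$$\sum_a \overline{Q(a)}\,c_{a\ell}\,\delta_a\qquad\text{and}\qquad m_\ell=\sum_a Q(a)\,b_{a\ell}\,\delta_a$$

then have combs as Fourier transforms. By (a), there are $v_\ell,w_\ell\in W$ with $\overline{Q(a)}c_{a\ell}=v_\ell(a)$ and $Q(a)b_{a\ell}=w_\ell(a)$ on $\Lambda$.

The Jacobian of $f$ is symmetric, with positive eigenvalues $g$ and $(s\,g(s^2))'$. Parseval's identity therefore gives, for some $\varepsilon>0$ independent of $a$,

$$\operatorname{Re}\sum_{\ell\ne0}b_{a\ell}\overline{c_{a\ell}}=\frac12\iint\operatorname{Re}\Big[\big(f(h_a(\varphi))-f(h_a(\varphi'))\big)\overline{\big(h_a(\varphi)-h_a(\varphi')\big)}\Big]\frac{d\varphi\,d\varphi'}{4\pi^2}\ \ge\ \varepsilon\sum_{\ell\ne0}|c_{a\ell}|^2 .$$

Since $h_a$ winds around zero, it differs from its mean by at least $\inf|h_a|$ at some angle. Its derivative is uniformly bounded, so the last sum has a positive lower bound independent of $a$. The tails in $\ell$ are uniformly small. Thus for some $M$ and $\varepsilon_0>0$,

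$$P_a=\sum_{0<|\ell|\le M}b_{a\ell}\overline{c_{a\ell}}\qquad\text{satisfies}\qquad\operatorname{Re}P_a\ge\varepsilon_0\ \text{ on }\Lambda. \qquad (8)$$

The comb $\sum_{0<|\ell|\le M}\bar v_\ell\, m_\ell$ has masses $P_ae^{2\pi i|a|^2}$. By (8) and (b) it satisfies the hypotheses of Favorov's theorem. This gives the decomposition of $\Lambda$.

Moreover, $P_a=w(a)e^{-2\pi i|a|^2}$ with $w=\sum\bar v_\ell w_\ell\in W$. Let $e_1,e_2$ be a basis of $\Gamma_j$, and suppose that one of $|e_1|^2$, $e_1\cdot e_2$, $|e_2|^2$ is irrational. For $a=a_j+n_1e_1+n_2e_2$ and any $q$, the polynomial $q\cdot a-|a|^2$ in $n_1,n_2$ then has an irrational quadratic coefficient. By Weyl's equidistribution theorem /11/, the average of $e^{2\pi i(q\cdot a-|a|^2)}$ over $1\le n_1,n_2\le N$ tends to zero. Since $w$ is an absolutely convergent series, the average of $P_a$ also tends to zero. This contradicts (8). ∎

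Thus a single point vortex, a finite cluster, or a lattice with finitely many vacancies cannot be stationary at any pump level or cavity length. The scaling law follows from the same Lemma. Its proof adapts the uncertainty argument of Donoho and Stark for finite Fourier transforms /12/.

**Theorem 2 (scaling law).** *Let $E$ be a stationary point-vortex field with round cores. For each charge $s$ that occurs, the vortices of that charge have a density*

$$\rho_s\ge\frac1{\lambda z},$$

*with equality if and only if they form one square lattice of side $\sqrt{\lambda z}$. If also $\inf|E|>0$, the total density obeys*

$$\rho\ge\frac{2}{\lambda z}, \qquad (9)$$

*with equality if and only if the vortices form two such lattices of opposite charge.*

*Proof.* Let $\Lambda_s$ be the set of vortices of charge $s$. By (4) with $\ell=s$, the comb with masses $m_a=Q(a)f(c_a)$ on $\Lambda_s$ has a transform supported on the same set. Its masses $m'_a$ satisfy $|m'_a|=|c_a|$. By Favorov's theorem, $\Lambda_s$ is a finite disjoint union of translated lattices, so it has a density $\rho_s$.

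Testing the transform on a narrow Gaussian centred at $a'\in\Lambda_s$ gives

$$m'_{a'}=\lim_{T\to\infty}T^{-2}\sum_{a\in\Lambda_s}m_a\,e^{-2\pi ia\cdot a'}e^{-\pi|a|^2/T^2}. \qquad (10)$$

Hence $\sup|m'_a|\le\rho_s\sup|m_a|$. The inverse transform gives $\sup|m_a|\le\rho_s\sup|m'_a|$. Therefore $\rho_s\ge1$.

Suppose $\rho_s=1$. The two suprema then have a common value $A$, and (10) is an average over $\Lambda_s$. By (a), the masses are almost periodic on each component lattice. A nonnegative almost periodic sequence with zero mean vanishes identically. By (10) this applies to $A-|m_a|$, and by the inverse formula it applies to $A-|m'_a|$. So all masses have modulus $A$.

Now (10) says that the unimodular almost periodic sequence $m_ae^{-2\pi ia\cdot a'}/m'_{a'}$ has mean 1. It is therefore identically 1, for every $a'$. It follows that $(a-a_1)\cdot(a'-a_1')$ is an integer for any four points of $\Lambda_s$.

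The differences of points of $\Lambda_s$ thus generate a lattice $\Gamma$ with an integer Gram matrix, and its cell area is at least 1. The set $\Lambda_s$ is a periodic subset of one translate of $\Gamma$ and has density 1. So it fills that translate, and the Gram determinant is 1. In a reduced basis the Gram matrix has $2|g_{12}|\le g_{11}\le g_{22}$, and determinant 1 forces it to be the identity. Hence $\Gamma$ is the unit square lattice, up to rotation.

Finally, let $\inf|E|>0$. Take the boundary of a square of side $T$, indented to avoid the core discs. The phase gradient is bounded on it, so the enclosed charge is $O(T)$. Only finitely many charges occur, by the bounds on $h_a$, and so $\sum_s s\rho_s=0$. Both signs are therefore present, which gives (9) and its equality case. ∎

Consider a square window of side $D$ containing $N_V^2$ vortices. For a round trip $z=2L$, put $N_{FR}=D^2/\lambda L$. Up to boundary terms of order $D$, inequality (9) reads

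$$N_V^2\ \ge\ N_{FR}. \qquad (11)$$

The law of /1/ thus describes the sparsest array of this kind that the resonator can support, and square symmetry is a consequence of it. The next construction shows that both theorems are sharp.

**Theorem 3 (exact solutions).** *Let $\Gamma$ be a lattice whose dual $\Gamma^*$ has integer scalar products. Place nonzero integer charges $s_j$, with $\sum s_j=0$, at finitely many distinct points $a_j$ of its cell. Write $w=x+iy$, and let $\sigma$ be the Weierstrass function of $\Gamma$. Then, for a suitable tilt $k$ and phase $\theta$,*

$$E=e^{2\pi ik\cdot r}\prod_j\left(\frac{\sigma(w-a_j)}{|\sigma(w-a_j)|}\right)^{s_j} \qquad (12)$$

*is a stationary solution of (1) with round cores, at every pump above threshold.*

*Proof.* The function $|q|^2\bmod2$ is additive on $\Gamma^*$. So there is a vector $\kappa$ with $2\kappa\cdot q\equiv|q|^2\pmod 2$ on $\Gamma^*$, and then $|\kappa+q|^2\equiv|\kappa|^2\pmod 2$. Every bounded field with $E(r+e)=e^{2\pi i\kappa\cdot e}E(r)$ for $e\in\Gamma$ therefore satisfies $UE=e^{-i\pi|\kappa|^2}E$.

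Since $\sigma(w+e)=\pm\sigma(w)\exp[\eta(e)(w+e/2)]$ and the charges sum to zero, a lattice translation multiplies the product in (12) by a constant phase. Choose $k$ to make the total phase $e^{2\pi i\kappa\cdot e}$. Finally $|E|=1$ gives $f(E)=E$, and we take $\theta=\pi|\kappa|^2$. ∎

Any lattice $\Gamma_0$ satisfying (7) lies in an admissible lattice $\Gamma=\Gamma_0/N$, with $N$ a suitable integer. So every lattice allowed by Theorem 1 occurs inside the vortex set of a solution.

The unit square lattice with one pair per cell attains (9). Its checkerboard version is

$$E_\square=e^{i\pi/4}\,\frac{\operatorname{sd}(2\mathrm Ke^{-i\pi/4}w)}{|\operatorname{sd}(2\mathrm Ke^{-i\pi/4}w)|}. \qquad (13)$$

Here $\operatorname{sd}=\operatorname{sn}/\operatorname{dn}$ is the Jacobi function of modulus $1/\sqrt2$, and $\mathrm K$ is its quarter period. The field changes sign under both basic translations, so $\theta=\pi/2$. Charges $\pm1$ alternate on a square grid of spacing $p=1/\sqrt2$, which means $z=2p^2/\lambda$. In the cell $0<x,y<p$, the phase of $E_\square$ is the bounded harmonic function equal to $0$ on the horizontal sides and $\pi/2$ on the vertical sides.

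The union in Theorem 1 need not be a doubly periodic set. Let $1+B(r)$ be a unimodular vortex–antivortex pair, with $B=0$ for $|r|>1/10$. It is obtained by cutting off the phase of $(w-\frac1{40})/(w+\frac1{40})$ away from the two cores. Put $E=1+\sum B(r-a)$, where $a$ runs over

$$\big(n_1/\sqrt2,\ n_2/\sqrt2\big)\quad\text{and}\quad\big(n_1/2,\ (n_2+\tfrac12)/\sqrt2\big),\qquad n_1,n_2\in\mathbb Z .$$

The supports are disjoint, so $|E|=1$. Every harmonic has even $|q|^2$, so $UE=E$. This solution consists of alternating rows with incommensurate spacings.

In a real resonator, spatial filtering gives the cores a finite size. We now show that the extremal lattice (13) is the limit of such smooth states. Keep $z=2p^2/\lambda$ and rescale $x,y$ so that $p=\pi$. After the gain slice insert a Gaussian filter $G=e^{t\Delta}$, with $t>0$:

$$E_{n+1}=i\,UGf(E_n). \qquad (14)$$

Let $\mathcal C$ be the class of continuous fields $E=u(x,y)+iu(y,x)$ with $|E|\le1$, where the real function $u$ is odd and $\pi$-antiperiodic in $x$, even and $\pi$-periodic in $y$, and nonnegative for $0<x<\pi$. The proof below uses a uniqueness argument of Brezis–Oswald type /13/, the Lyapunov function of symmetric iterated maps /14/, and a compactness argument familiar from thresholding schemes /15/.

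**Theorem 4 (finite cores).** *The map (14) has a nonzero fixed point $E_t$ in $\mathcal C$ if and only if $g(0)>e^t$. It is unique and attracts every nonzero field of $\mathcal C$. Its only zeros are simple vortices of alternating charge at $\pi\mathbb Z^2$. As $t\to0$, $E_t$ converges to $E_\square$ in $L^2$ of the period cell.*

*Proof.* The harmonics $e^{i(m_1x+m_2y)}$ of a field in $\mathcal C$ have $m_1^2+m_2^2\equiv1\pmod4$, so $iU$ acts on them as the identity. The map becomes $u\mapsto G(gu)$, with $g=g(|E|^2)\ge1$. On $2\pi$-periodic functions odd in $x$, $G$ is the Dirichlet heat operator of the strip $0<x<\pi$, whose kernel is positive. Since also $|f(E)|\le1$, the class $\mathcal C$ is invariant.

At a nonzero fixed point, $u>0$ in the strip, and $\partial_xu(0,y)>0$ by Hopf's lemma. This gives the statement about zeros.

Below, integrals are over the period cell and $(\cdot,\cdot)$ is the real scalar product. We have

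$$(G(gu),\sin x)=e^{-t}(gu,\sin x). \qquad (15)$$

This excludes nonzero fixed points when $g(0)\le e^t$. When $g(0)>e^t$, it prevents a nonzero orbit from tending uniformly to zero.

*Uniqueness.* At a nonzero fixed point, the operator $g^{1/2}Gg^{1/2}$ on the strip has the positive eigenfunction $g^{1/2}u$ with eigenvalue 1. By the Perron–Frobenius theorem this eigenvalue is simple and is the largest. Hence

$$\int g\,\phi^2\le(\phi,G^{-1}\phi)\qquad\text{for periodic }\phi\text{ odd in }x. \qquad (16)$$

Given two nonzero fixed points, use the real part of each as $\phi$ in the inequality for the other. Adding, and symmetrizing in $x$ and $y$, gives $\int(g-\tilde g)(|E|^2-|\tilde E|^2)\ge0$. As $g$ is strictly decreasing, $|E|=|\tilde E|$. Simplicity of the eigenvalue then gives $u=\tilde u$.

*Existence and attraction.* Let $\Psi$ be the strongly convex function on the unit disc with $\nabla\Psi=f^{-1}$. Put $J(F)=\int\Psi(F)-\frac12(F,GF)$. The fields $F_n=f(E_n)$ satisfy $\nabla\Psi(F_{n+1})=GF_n$. Convexity of $\Psi$ and of $(F,GF)$ gives

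$$J(F_{n+1})\le J(F_n)-\varepsilon\|F_{n+1}-F_n\|^2 .$$

The functional $J$ is bounded below, and orbits are precompact in the uniform norm because $G$ smooths. The limit set of an orbit is therefore a connected set of fixed points. By uniqueness it is a single point. By (15) this point is nonzero if $g(0)>e^t$ and the initial field is nonzero.

*The limit $t\to0$.* Let $\eta$ be $\sin x$ or $\sin y$. Inequality (16) gives $\int(g-1)\eta^2\le Ct$, so $|E_t|\to1$ in measure. The field $F=f(E_t)$ obeys $(1-G)F=(1-1/g)F$. Writing $G(r-r')$ for the heat kernel and using primes for values at $r'$, we get

$$(\eta F,(1-G)\eta F)=\int\Big(1-\frac1g\Big)\eta^2|F|^2+\frac12\iint G(r-r')(\eta-\eta')^2\operatorname{Re}(\bar FF')\le Ct. \qquad (17)$$

The harmonics of $\eta F$ with $|m|>N$ thus have total power at most $C(t+N^{-2})$. Every sequence $t\to0$ therefore has a subsequence along which $F$ and $E_t$ converge in $L^2$ to a common limit $F_0$, with $|F_0|=1$. By Fatou's lemma $\eta F_0\in H^1$, so $F_0$ is locally $H^1$ off $\pi\mathbb Z^2$.

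Since $GF$ is parallel to $F$, we have $\operatorname{Im}(\bar F\,GF)=0$. Multiply by a smooth real periodic $\phi$ vanishing near $\pi\mathbb Z^2$, integrate, and antisymmetrize in $r$ and $r'=r+\sqrt t\,\xi$:

$$\iint e^{-|\xi|^2/4}\,\frac{\phi'-\phi}{\sqrt t}\,\operatorname{Im}\Big(\bar F\,\frac{F'-F}{\sqrt t}\Big)\,d^2\xi\,d^2r=0 .$$

Points $r$ outside a fixed small neighbourhood of the support of $\phi$ contribute exponentially little. Inside it, (17) bounds $(F'-F)/\sqrt t$ in the Gaussian-weighted $L^2$ space, so this quotient converges weakly to $\xi\cdot\nabla F_0$. The remaining factor converges strongly. Hence $\int\nabla\phi\cdot\operatorname{Im}(\bar F_0\nabla F_0)=0$.

In the cell $0<x,y<\pi$ we can write $F_0=e^{i\Phi}$ with $0\le\Phi\le\pi/2$, and the last identity says that $\Phi$ is harmonic. Oddness gives the traces $\Phi=0$ on the horizontal sides and $\Phi=\pi/2$ on the vertical sides. A bounded harmonic function with these values is unique. So $F_0=E_\square$ in the cell, and everywhere by reflection. The limit does not depend on the subsequence. ∎

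The longitudinal structure of these lattices follows directly. At a fraction $\zeta$ of the path, the harmonic $(m_1,m_2)$ acquires the factor $e^{-i\pi\zeta(m_1^2+m_2^2)/2}$. The field $E_t$ is odd about every lattice site, and propagation preserves this. Each site therefore carries a straight dark line along the whole resonator.

At $\zeta=1/2$, with $m_1$ odd and $m_2$ even, the factor equals $e^{-i\pi/4}e^{im_2\pi/2}$. Consequently

$$E\big|_{\zeta=1/2}=e^{-i\pi/4}\big[u(x,y+p/2)+i\,u(y,x+p/2)\big]. \qquad (18)$$

For the checkerboard lattice, the half-period shift described in /1/ thus acts on each quadrature separately, along its own nodal lines. The middle plane has exactly the same vortices and charges as the gain plane. For $E_\square$ the intensity equals 1 in the gain plane. In the middle plane it vanishes at the vortices and reaches its maximum, 2, exactly at the cell centres.

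None of these results uses the mean-field approximation or an expansion near threshold. They do use the paraxial model (1)–(2) with unbounded aperture. Theorems 1 and 2 concern point cores and do not constrain smooth vortices. They describe which states can persist, and do not assert that every initial field crystallizes. Attraction is proved only within $\mathcal C$.

Formula (18) describes dark channels that are point-like at the gain slice and open to the scale of the cell halfway along the path. This geometry may be useful for intracavity dark traps.
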